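\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\f}{\mathbb{F}}
\newcommand{\m}{\mathfrak{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Rank $3$ permutation characters]{Rank $3$ permutation characters and singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an almost simple group with socle $\Omega_{2m+1}(3)$, $m\geq 3$, and let $P$ be the stabilizer of a non-singular point of the natural module. Tong-Viet proved that $1_P^G$ is contained in $1_M^G$ for every core-free maximal subgroup $M$ outside an explicit list. We give a short proof that needs no computer calculation of orbits. The permutation characters on singular, plus and minus points have only three non-trivial constituents between them, so most of the work can be done with singular points. The proof also shows that containment holds in the three cases that Tong-Viet left undecided.
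\end{abstract}

\subjclass{Primary 20B15; secondary 20C20}
\keywords{permutation characters, orthogonal groups, maximal subgroups}
\maketitle

\section{Introduction}

For a subgroup $H$ of a finite group $G$, let $1_H^G$ be the complex permutation character on the cosets of $H$. We write $1_H^G\leq 1_K^G$ if every irreducible character occurs in $1_K^G$ at least as often as in $1_H^G$. Let $V$ be a non-degenerate quadratic space of dimension $n=2m+1\geq 7$ over $\f_3$, and put $L=\Omega(V)$. Since $Z(L)=1$, the nearly simple groups of type $L$ are the groups $G$ with $L\leq G\leq \Aut(L)=SO(V)$. A \emph{point} is a $1$-subspace of $V$. A non-singular point $x$ has \emph{type} $+$ or $-$ according to the type of $x^\perp$. The group $G$ is primitive of rank $3$ on the points of either type.

\begin{table}[ht]
\caption{Exceptions with $M\in\mathcal C$}\label{tC}
\begin{tabular}{l|l|l}\hline
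$L$ & type of $M$ & conditions\\\hline
$\Omega_{2m+1}(3)$ & $O_1(3)\perp O_{2m}^{\pm}(3)$ & \\
$\Omega_{2m+1}(3)$ & $P_k$ & $1\leq k\leq m$\\
$\Omega_{7}(3)$ & $O_1(3)\wr S_7$ & $\xi=+$\\
$\Omega_{2m+1}(3)$ & $O_k(3^3)$ & $2m+1=3k$\\\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Exceptions with $M\in\mathcal S$}\label{tS}
\begin{tabular}{l|l}\hline
$L$ & socle of $M$\\\hline
$\Omega_7(3)$ & $A_9$, $Sp_6(2)$, $G_2(3)$\\
$\Omega_{13}(3)$ & $PSp_6(3)$\\
$\Omega_{25}(3)$ & $F_4(3)$\\\hline
\end{tabular}
\end{table}

\begin{theorem}\label{main}
Let $G$ be nearly simple of type $L=\Omega_{2m+1}(3)$, $m\geq3$, and let $P$ be the stabilizer in $G$ of a non-singular point of type $\xi$. If $M$ is a maximal subgroup of $G$ not containing $L$, then either $1_P^G\leq 1_M^G$, or $(L,M)$ is in Table \ref{tC} or Table \ref{tS}.
\end{theorem}

\begin{rem}
This is Tong-Viet's theorem \cite[Theorem 1.1]{TV} with its table of undecided cases removed. Those cases are $PSp_8(3)<\Omega_{41}(3)$, $E_6(3)<\Omega_{77}(3)$ and $E_7(3)<\Omega_{133}(3)$. The condition $L\not\leq M$ is implicit in \cite{TV} and is clearly necessary. One may also allow $L\leq G\leq O(V)$, since the scalars in $G$ lie in both $M$ and $P$. Like the original, the theorem is an implication. The orbit counts showing that the listed exceptions occur are in \cite{TV}, and we do not use them.
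\end{rem}

The question comes from the study of curves. If $G$ acts on a compact Riemann surface $X$, then $2g(X/H)$ is the inner product of $1_H^G$ with the character of $H^1(X,\mathbb C)$; compare \cite[Section 8]{FGM}. So the application given in \cite{TV} extends to the three new cases.

\begin{cor}
Let $G$, $P$, $M$ be as in Theorem \ref{main}, with $(L,M)$ in neither table. Then $g(X/P)\leq g(X/M)$ for every compact Riemann surface $X$ on which $G$ acts.
\end{cor}

The proof in \cite{TV}, the only one we know of, uses a criterion of Aschbacher, Guralnick and Magaard (see \cite[Section 3]{TV}). For each $M$ it takes orbits of non-singular points, one of each type, and tests them against two equations. The vectors are found family by family, and many of the orbits are computed with GAP.

Our strategy is to bring in the singular points. The permutation characters on singular, plus and minus points have the form
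\[
1+\alpha_++\alpha_-,\qquad 1+\alpha_++\gamma,\qquad 1+\alpha_-+\gamma .
\]
This is known from the work of Hall and Nguyen \cite[Sections 4 and 7]{HN}. It means that one orbit of singular points can detect both $\alpha_+$ and $\alpha_-$, and one non-singular orbit of \emph{either} type can detect $\gamma$. Three things follow. The geometric subgroups need only orbit counts or crude estimates. In defining characteristic, most cases are settled by the orbit of the highest weight vector. For the other almost simple groups, a point fixed by a Sylow $2$-subgroup reduces nearly everything to a comparison of group orders.

From \cite{TV} we keep the division into Aschbacher classes and the idea that a short orbit forces containment, but we use none of its results. Our proof also relies on the classification of finite simple groups and on published tables of representations of small degree. Section \ref{pre} records what we take from them. Notation for groups and for the classes $\mathcal C$ and $\mathcal S$ follows \cite{KL}.

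\section{Preliminaries}\label{pre}

A non-degenerate quadratic space of dimension $2a+1\geq3$ over $\f_q$ has $(q^{2a}-1)/(q-1)$ singular points. If $q=3$, it has $3^{2a}$ non-singular points, and the value of the form divides them into classes of sizes $3^a(3^a\pm1)/2$.

In our setting Aschbacher's theorem \cite{Asch} reads as follows; see \cite[Theorem 1.2.1, Table 3.5.D and Chapter 4]{KL}. The last sentence is \cite[Table 8.40]{BHR}.

\begin{theorem}\label{asch}
Let $G$ and $M$ be as in Theorem \ref{main}. Then either $M\in\mathcal C$, that is, $M=G\cap H$ for one of the following subgroups $H$ of $O(V)$:
\begin{itemize}
\item[$\mathcal C_1$:] the stabilizer $P_k$ of a totally singular $k$-space, or $O(W)\times O(W^\perp)$ with $W$ non-degenerate;
\item[$\mathcal C_2$:] $O_k(3)\wr S_t$, with $n=kt$ and $t\geq3$;
\item[$\mathcal C_3$:] $O_k(3^r).r$, with $n=kr$, $k\geq3$ and $r$ prime;
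\item[$\mathcal C_4$:] $O(W_1)\otimes O(W_2)$, with $V=W_1\otimes W_2$ and $\dim W_i\geq3$;
\item[$\mathcal C_7$:] $(O(W)\otimes\dots\otimes O(W)).S_t$, with $V=W^{\otimes t}$ and $t\geq2$;
\end{itemize}
or $M\in\mathcal S$. In the latter case $M$ is almost simple and its socle $S\neq L$ is absolutely irreducible on $V$. If moreover $n=7$, then $S$ is $A_9$, $Sp_6(2)$ or $G_2(3)$.
\end{theorem}

In the next two lemmas, $S$ is a non-abelian simple group and $V$ is a self-dual absolutely irreducible $\f_3S$-module of dimension $n=2m+1\geq9$, with $S\not\cong\Omega_n(3)$. We write $\mathrm{Lie}(3)$ for the simple groups isomorphic to a group of Lie type in characteristic $3$, excluding $L_2(8)={}^2G_2(3)'$.

\begin{lem}\label{cross}
Suppose that $S\notin\mathrm{Lie}(3)$ and that $V$ is not the fully deleted permutation module of an alternating group. If $|\Aut(S)|\geq(3^m-1)/2$, then $(n,S)$ is in Table \ref{tcross}.
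\end{lem}

\begin{proof}
Suppose $n>250$. Then $|\Aut(S)|>10^{59}$, so $S$ is not sporadic. If $S=A_d$, then $d>40$, and $n\geq d(d-5)/4$ by \cite[Theorem 7]{James} and Clifford's theorem. Hence $m>d\log_3d+1$, which contradicts $d!\geq(3^m-1)/2$.

So $S$ is of Lie type, and we use the Landazuri--Seitz bounds \cite{LS}, \cite[Table 5.3.A]{KL}. If $S$ is classical of untwisted rank $\ell$ over $\f_q$, they give $q^\ell\leq2n+1$, while $|\Aut(S)|\leq q^{2\ell(\ell+1)}$. If $S$ is exceptional, they give $|\Aut(S)|<n^{10}$. In both cases $|\Aut(S)|\leq2^{2t(t+1)}$, where $t=\log_2(2n+1)$. This is less than $(3^m-1)/2$ for $m\geq125$, a contradiction.

Thus $n\leq250$. In this range Hiss and Malle \cite{HM} list all the absolutely irreducible representations, with their fields and indicators (Table 2 of the paper for $L_2(q)$, and Table 2 of the corrigenda otherwise). Table \ref{tcross} consists of the entries of odd degree $n\geq 9$ and indicator $+$ that are realized over $\f_3$ and satisfy our hypotheses.
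\end{proof}

This kind of reduction is standard; see Liebeck \cite{Lie} and Burness and Wang \cite{BW}, who work with larger lower bounds on the order. In Table \ref{tcross}, the third column gives the largest odd part of $|\Aut(S)|$ among the groups without a dagger.

\begin{table}[ht]
\caption{Small modules for $S\notin\mathrm{Lie}(3)$}\label{tcross}
\footnotesize
\begin{tabular}{c|l|r|l|l}\hline
$n$ & $S$ & odd part & $(3^m-1)/2$ & $(3^m+1)/2$\\\hline
13 & $A_7$, $A_8$, $L_2(13)$, $L_2(25)^\dagger$ & 315 & $364=2^2\cdot7\cdot13$ & $5\cdot73$\\
15 & $A_7$, $L_3(4)$ & 945 & $1093$ & $2\cdot547$\\
19 & $L_2(37)$, $L_3(4)$ & 6327 & $9841=13\cdot757$ & $2\cdot7\cdot19\cdot37$\\
21 & $A_8$, $A_9$, $Sp_6(2)$, $U_3(5)$, & 23625 & $29524=484\cdot61$ & $5^2\cdot1181$\\
 & $M_{22}$, $U_6(2)^\dagger$, $McL^\dagger$ & & &\\
23 & $Co_2^\dagger$ & & $88573=23\cdot3851$ & $2\cdot67\cdot661$\\
25 & ${}^3D_4(2)$ & 154791 & $265720=3640\cdot73$ & $41\cdot6481$\\
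27 & $Sp_6(2)$ & 2835 & $797161$ & $2\cdot398581$\\
35 & $\Omega_8^+(2)$, $Sp_8(2)$ & 722925 & $1871\cdot34511$ & $2\cdot103\cdot307\cdot1021$\\\hline
\end{tabular}
\end{table}

\begin{lem}\label{lub}
Let $S\in\mathrm{Lie}(3)$ be defined over $\f_3$, and let $\mathbf G$ be the corresponding simply connected algebraic group. If $n<2\dim\mathbf G$, then up to automorphisms of $S$ the module $V$ is in Table \ref{tdef}.
\end{lem}

\begin{proof}
The highest weight of $V$ is restricted. If $S$ is twisted, this weight is fixed by the diagram symmetry, because $V$ is realized over $\f_3$. L\"ubeck \cite[Theorems 4.4 and 5.1, Appendix A]{Lub} lists all restricted irreducible modules up to a dimension that is at least $2\dim\mathbf G$ in every type. We keep the self-dual ones of odd dimension in characteristic $3$.
\end{proof}

In Table \ref{tdef}, $V$ is the largest composition factor of the adjoint module or of the stated power of the natural module. We put $\delta=1$ if $3\mid d$ and $\delta=0$ otherwise, and only those $d$ for which $n$ is odd occur. The last two columns give $N=\dim\mathbf G/\mathbf P$, where $\mathbf P$ is the parabolic subgroup fixing the highest weight line, and the index $k$ of the corresponding parabolic subgroup of $S$. We list them only where they are needed.

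\begin{table}[ht]
\caption{Small modules for $S\in\mathrm{Lie}(3)$ over $\f_3$}\label{tdef}
\footnotesize\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c|l}\hline
$S$ & $V$ & $n$ & $N$ & $k$\\\hline
$L_d^\pm(3)$, $d\geq8$ & adjoint & $d^2-1-\delta$ & $2d-3$ & $\leq(3^d-1)(3^{d-1}-1)/4$\\
$P\Omega_d^\epsilon(3)$, $d\geq6$ & $S^2$ & $\binom{d+1}2-1-\delta$ & $d-2$ & $<(3^{d-1}+3^{d/2})/2$\\
$PSp_d(3)$, $d\geq6$ & $S^2$ & $\binom{d+1}2$ & $d-1$ & $(3^d-1)/2$\\
$PSp_d(3)$, $d\geq16$ & $\Lambda^2$ & $\binom d2-1-\delta$ & $2d-5$ & $(3^d-1)(3^{d-2}-1)/16$\\
$\Omega_7(3)$ & $\Lambda^3$ & 35 & 6 & $1120$\\
$PSp_8(3)$ & $\Lambda^4$ & 41 & 10 & $91840$\\
$G_2(3)$ & $S^2$ & 27 & 5 & $364$\\
$E_7(3)$ & adjoint & 133 & 33 & $\frac{(3^{12}-1)(3^{14}-1)(3^{18}-1)}{2\cdot80\cdot728}$\\\hline
$P\Omega_d^\epsilon(3)$, $d\geq7$ & $\Lambda^2$ & $\binom d2$ & $2d-7$ &\\
$L_4^\pm(3)$ & adjoint & 15 & 5 &\\
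$PSp_8(3)$ & $\Lambda^2$ & 27 & 11 &\\
$E_6^\pm(3)$ & adjoint & 77 & 21 &\\\hline
$PSp_6(3)$ & $\Lambda^2$ & 13 & &\\
$F_4(3)$ & minimal & 25 & &\\\hline
\end{tabular}
\end{table}

\section{Three rank $3$ characters and the equations}

Replacing the quadratic form $Q$ by $-Q$ if necessary, we take
\[
Q=x_0^2+x_1y_1+\dots+x_my_m,\qquad (u,v)=Q(u+v)-Q(u)-Q(v).
\]
For $i\in\f_3=\{0,1,-1\}$ let $X_i=\{v\in V: Q(v)=i\}$, so that $0\in X_0$. Let $\m_i$ be the set of points spanned by vectors of $X_i$. We identify the signs $\pm$ with $\pm1$; then $\m_\xi$ is the set of points of type $\xi$.

Let $\FF_i$ be the space of functions $f:X_i\to\mathbb C$ with $f(-v)=f(v)$. With $\omega$ a primitive cube root of unity, define $O(V)$-homomorphisms
\[
F_{ij}:\FF_j\to\FF_i,\qquad (F_{ij}f)(u)=\sum_{v\in X_j}\omega^{(u,v)}f(v).
\]
Since $f$ is even, replacing $\omega$ by $\omega^{-1}$ does not change $F_{ij}$. In particular $F_{ji}$ is the adjoint of $F_{ij}$. The identity \eqref{weil} below comes from the relations of the Weil representation of $SL_2(3)$ (see \cite{Ger}); we prove it directly.

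\begin{lem}\label{fourier}
Let $\{i,j,l\}=\f_3$. Define $U_{ij}$ to be the eigenspace of $F_{ii}$ for the eigenvalue $s3^m$, where $s=\pm1$ and $s\equiv j-i\pmod 3$. Then $\FF_i=U_{ij}\oplus U_{il}$, and $F_{ji}$ has kernel $U_{il}$ and image $U_{ji}$.
\end{lem}

\begin{proof}
For $t=\pm1$ we have $\sum_{v\in V}\omega^{tQ(v)}=3^m(\omega^t-\omega^{-t})$ and $tQ(v)+(z,v)=tQ(v+tz)-tQ(z)$. Hence, for any $j\in\f_3$ and $z\in V$,
\begin{align*}
\sum_{v\in X_j}\omega^{(z,v)}&=\frac13\sum_{t\in\f_3}\sum_{v\in V}\omega^{t(Q(v)-j)+(z,v)}\\
&=3^{2m}\delta_{z,0}+3^{m-1}\sum_{t=\pm1}(\omega^t-\omega^{-t})\,\omega^{-t(j+Q(z))}.
\end{align*}
For $z=u+w$ with $u,w\in X_i$, this is the $(u,w)$ entry of $F_{ij}F_{ji}$. Here $j+Q(z)=s+(u,w)$, where $s\in\{0,\pm1\}$ is congruent to $j-i$. Since $(\omega-\omega^{-1})(\omega^{-s}-\omega^s)=3s$, we obtain
\begin{equation}\label{weil}
F_{ij}F_{ji}=3^{2m}+s\,3^mF_{ii}\qquad\text{for all } i,j\in\f_3 .
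\end{equation}
Taking $j=i$ gives $F_{ii}^2=3^{2m}$, and so the direct sum. For $j\neq i$, \eqref{weil} says that $F_{ij}F_{ji}$ is $2\cdot3^{2m}$ times the projection onto $U_{ij}$ along $U_{il}$. By adjointness, $F_{ij}F_{ji}$ has the same kernel as $F_{ji}$ and the same image as $F_{ij}$.
\end{proof}

Thus $U_{ij}\cong U_{ji}$. Let $\OO\subseteq\m_j$, and let $f_\OO\in\FF_j$ be the characteristic function of the vectors spanning its points. For a vector or point $y$, let $\nu(y)$ be the number of points of $\OO$ that are \emph{not} perpendicular to $y$. Then
\begin{equation}\label{count}
(F_{ij}f_\OO)(y)=2|\OO|-3\nu(y)\qquad(y\in X_i).
\end{equation}

Let $\delta_0\in\FF_0$ be the characteristic function of the zero vector. Then $F_{i0}\delta_0=1$, so $U_{\xi0}$ contains the constants. Write $1+\alpha_\xi$ for the character of $U_{\xi0}$, and $\gamma$ for that of $U_{+-}\cong U_{-+}$. If $\OO$ is a single point, then \eqref{count} is non-constant, so $\alpha_\pm$ and $\gamma$ are non-zero. The permutation characters $\pi_i$ of $O(V)$ on $\m_i$ are therefore
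\begin{equation}\label{triangle}
\pi_0=1+\alpha_++\alpha_-,\qquad \pi_\xi=1+\alpha_\xi+\gamma .
\end{equation}

For $H\leq O(V)$, let $a_\xi(H)$ and $c(H)$ be the multiplicities of $1_H$ in $\alpha_\xi$ and $\gamma$. We call $H$ \emph{good} if $a_+(H)$, $a_-(H)$ and $c(H)$ are all positive. These numbers do not decrease on passing to a subgroup.

\begin{cor}\label{orbits}
If $H$ has $o_i$ orbits on $\m_i$, then
\[
2a_\xi(H)=o_0+o_\xi-o_{-\xi}-1,\qquad 2c(H)=o_++o_--o_0-1 .
\]
In particular, $H$ is good if the $o_i$ are at least $3$ and differ by at most $1$.
\end{cor}

\begin{proof}
Take the multiplicity of $1_H$ in \eqref{triangle}.
\end{proof}

\begin{lem}\label{eqs}
Let $\OO$ be an orbit of $H$ on points, and let $x\in\OO$.
\begin{itemize}
\item[(a)] If $\OO\subseteq\m_0$ and $a_\xi(H)=0$, then $(3^m+\xi)/2$ divides $|\OO|$ and $3^{m-1}$ divides $\nu(x)$.
\item[(b)] If $\OO\subseteq\m_\xi$ and $c(H)=0$, then
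\[
3\nu(x)=2|\OO|+\xi3^m\qquad\text{and}\qquad 3\nu(y)=2|\OO|\ \text{ for all } y\in\m_{-\xi}.
\]
In particular $|\OO|>3^m/2$, and $|\OO|\geq3^m$ if $\xi=+$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The function $F_{\xi0}f_\OO\in U_{\xi0}$ is fixed by $H$, so it is a constant $b$. By \eqref{count}, $b$ is an integer. Now $f_\OO-b\delta_0$ lies in $\ker F_{\xi0}=U_{0,-\xi}$, on which $F_{00}$ acts as $-\xi3^m$. Evaluating at $0$ and at $x$ gives
\[
2|\OO|-b=\xi3^mb,\qquad 2|\OO|-3\nu(x)-b=-\xi3^m .
\]
Hence $2|\OO|=\xi b(3^m+\xi)$ and $\nu(x)=\xi3^{m-1}(b+1)$.

(b) The function $f_\OO$ is fixed by $H$, so it lies in $U_{\xi0}$. This space is the kernel of $F_{-\xi,\xi}$, and $F_{\xi\xi}$ acts on it as $-\xi3^m$. Now apply \eqref{count}. The inequalities follow from $1\leq\nu(x)\leq|\OO|$.
\end{proof}

Part (a) reflects the known parameters of tight sets and $m$-ovoids \cite{BKLP}, which Feng and Xiang \cite{FX} use to study groups with two orbits on singular points. The first equation in (b) is one of the two equations tested in \cite{TV}.

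\begin{cor}\label{small}
Each of the following conditions implies that $H$ is good.
\begin{itemize}
\item[(i)] $H$ has an orbit of singular points and an orbit of non-singular points, both of length less than $(3^m-1)/2$.
\item[(ii)] $H$ has an orbit $\OO$ of singular points in which the number $e$ of unordered non-perpendicular pairs satisfies $0<e<3^m$.
\end{itemize}
\end{cor}

\begin{proof}
Part (i) is immediate from Lemma \ref{eqs}. In (ii), each non-perpendicular pair spans a hyperbolic plane, which contains exactly one plus point. So $H$ has an orbit of at most $e$ plus points, and $c(H)>0$. For $x\in\OO$ we have $\nu(x)^2<|\OO|\nu(x)=2e<3^{2m-2}$. Hence $0<\nu(x)<3^{m-1}$, and $a_\pm(H)>0$.
\end{proof}

\begin{cor}\label{sylow}
Each of the following conditions implies that $c(H)>0$.
\begin{itemize}
\item[(i)] The odd part of $|H|$ is less than $3^m/2$.
\item[(ii)] For some prime $r\geq5$ and some Sylow $r$-subgroup $R$ of $H$, the space $W=C_V(R)$ has odd dimension at least $3$, and $N_H(R)$ induces a $2$-group on $W$.
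\end{itemize}
\end{cor}

\begin{proof}
(i) There are $3^{2m}$ non-singular points, so some orbit on them has odd length. This length divides $|H|$, and Lemma \ref{eqs}(b) applies.

(ii) Since $r\neq3$, the space $W$ is non-degenerate. It has an odd number of non-singular points, so $N_H(R)$ fixes one of them, say $x$. Let $\OO$ be the $H$-orbit of $x$. By Sylow's theorem, $N_H(R)$ is transitive on the fixed points of $R$ in $\OO$, so $x$ is the only one. Choose a non-singular point $y$ of $W$ of the other type. Counting $R$-orbits gives $|\OO|\equiv1$ and $\nu(y)\equiv0$ or $1$ modulo $r$. Thus $3\nu(y)\neq2|\OO|$.
\end{proof}

\section{Main hypothesis and notation}

From now on $G$, $P$, $M$ and $\xi$ are as in Theorem \ref{main}. Since $G$ has rank $3$ on $\m_\xi$, the characters $1$, $\alpha_\xi$ and $\gamma$ restrict to distinct irreducible characters of $G$. By Frobenius reciprocity,
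\begin{equation}\label{goal}
1_P^G\leq1_M^G\quad\Longleftrightarrow\quad a_\xi(M)>0\ \text{ and }\ c(M)>0 .
\end{equation}
So containment holds for both types as soon as $M$ lies in a good subgroup of $O(V)$. If $M\in\mathcal C$, we let $H$ be the overgroup given by Theorem \ref{asch}. It contains $-1$, so its orbits on points correspond to its orbits on non-zero vectors. If $M\in\mathcal S$, we let $S$ be the socle of $M$.

\section{Character containment}

\subsection{Maximal subgroups in $\mathcal C$}

\begin{prop}\label{geom}
If $M\in\mathcal C$ is not in Table \ref{tC}, then $1_P^G\leq1_M^G$.
\end{prop}

\begin{proof}
In the first three cases we count orbits and use Corollary \ref{orbits}. In the last two we use Corollary \ref{small}(i).

\emph{Reducible subgroups.} Here $H=O(W)\times O(W^\perp)$, with $\dim W\geq3$ odd and $\dim W^\perp\geq2$. By Witt's lemma, an orbit is determined by the values of $Q$ on the two components and by which components are zero. So $(o_0,o_+,o_-)$ is $(3,4,4)$ if $W^\perp$ is anisotropic, and $(5,5,5)$ otherwise.

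\emph{Monomial subgroups.} The orbits of $H=O_1(3)\wr S_n$ are given by the number $w\in\{1,\dots,n\}$ of non-zero coordinates. The three values of $Q$ correspond to the three residues of $w$ modulo $3$. So $H$ is good if $n\geq9$. If $n=7$, a coordinate hyperplane has dimension $6$ and square discriminant, so it has minus type. Then $(o_0,o_+,o_-)=(2,2,3)$ and $a_-(H)=c(H)=1$. This gives containment for $\xi=-$.

\emph{Field extension subgroups.} Here $H=O_k(3^r).r$ with $r\geq5$, and $Q$ is the trace of a quadratic form $Q_\sharp$ over $\f_{3^r}$. By Witt's lemma, $Q_\sharp$ induces a bijection from the $H$-orbits on non-zero vectors to the Galois orbits on $\f_{3^r}$. Each fibre of the trace has $3^{r-1}$ elements, exactly one of which is in $\f_3$. So each $o_i$ equals $1+(3^{r-1}-1)/r>3$.

\emph{Other imprimitive subgroups.} Let $H=O_k(3)\wr S_t$ with $k,t\geq3$. The $t$ summands contain $t(3^k-1)/2$ points, both singular and non-singular. Since $m\geq k+(t-1)/2$, we have $3^m\geq t3^k$. So this number is less than $(3^m-1)/2$.

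\emph{Tensor product subgroups.} Let the tensor factors have dimensions $n_1,\dots,n_t\geq3$, with $t\geq2$. Then $2m=\prod n_i-1\geq2\sum(n_i-1)$. The $i$th factor has fewer than $3^{n_i-1}/2$ singular points, and the same bound holds for its smaller class of non-singular points. Taking tensor products gives non-empty $H$-invariant sets of singular points and of non-singular points, each of size less than $3^m/4$.
\end{proof}

\subsection{Maximal subgroups in $\mathcal S$}

By Theorem \ref{asch} we may assume that $n\geq9$.

\subsubsection{The fully deleted permutation module}

\begin{prop}\label{alt}
Let $V$ be the fully deleted permutation module for $A_d$, with $n\geq 9$. Then the normalizer $S_d\times\la-1\ra$ of $A_d$ in $O(V)$ is good.
\end{prop}

\begin{proof}
We have $d\leq2m+3$, and $d=10$ if $m=4$. In either case $d-2<3^{m-2}$. Let $\varepsilon_1,\dots,\varepsilon_d$ be the permuted basis. For a point $x$ in the singular orbit of $\la\varepsilon_1+\varepsilon_2+\varepsilon_3\ra$, the number $\nu(x)$ counts the triples meeting a given triple in one or two elements. So $\nu(x)=3(d-2)(d-3)/2$, which is not divisible by $3^{m-1}$.

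The non-singular orbit $\OO$ of $x=\la\varepsilon_1-\varepsilon_2\ra$ has length $\binom d2$. This is less than $3^m/2$ if $m\geq5$. If $m=4$, then $3\nu(x)-2|\OO|=51-90\neq\pm3^4$. Now apply Lemma \ref{eqs}.
\end{proof}

\subsubsection{Other embeddings in non-defining characteristic}

\begin{prop}\label{nondef}
If $S\notin\mathrm{Lie}(3)$, then $M$ is good.
\end{prop}

\begin{proof}
Suppose not. Then $|M|\geq(3^m-1)/2$ by Corollary \ref{small}(i). By Proposition \ref{alt} and Lemma \ref{cross}, $(n,S)$ is in Table \ref{tcross}. If $S=L_2(13)$, then $V$ is the deleted permutation module on the projective line. So $M\leq S_{14}\times\la-1\ra$, contrary to Proposition \ref{alt}.

For every other entry, neither of $(3^m\pm1)/2$ divides $|\Aut(S)|$. Hence $a_\pm(M)>0$ by Lemma \ref{eqs}(a), and so $c(M)=0$. By Corollary \ref{sylow}(i), $S$ is one of the four groups with a dagger. By Lemma \ref{eqs}(b), every non-singular orbit has length greater than $3^m/2$. We use data from \cite{Atlas,ABC} to reach a contradiction in each case.

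$S=L_2(25)$. On the non-identity elements of a Sylow $5$-subgroup $R$, the Brauer character takes each of the values $3$ and $-2$ twelve times. So the non-degenerate space $C_V(R)$ is a point. Its orbit has length at most $26$, the number of Sylow $5$-subgroups.

$S=U_6(2)$. Let $z$ be the central involution of the extraspecial subgroup $2^{1+8}$. It has $693$ conjugates under $\Aut(S)$. Its $(-1)$-eigenspace has dimension divisible by $16$, so $C_V(z)$ is non-degenerate of dimension $5$. This space has just $36$ points of one of the two types. Hence some non-singular orbit has length at most $693\cdot36=24948<3^{10}/2$.

$S=McL$. The group $\Aut(S)$ has a permutation character of degree $275=1+22+252$, and the constituent of degree $22$ reduces to $1+21$ modulo $3$. Project the $275$ basis vectors to this constituent, and let $\Lambda$ be the lattice they span. The projections sum to zero and $3\nmid275$, so $\Lambda/3\Lambda$ has no trivial $S$-quotient. It therefore maps onto $V$, and $M$ has an orbit of $275$ points spanning $V$. This orbit is too short to be non-singular. As $\binom{275}2<3^{10}$, Corollary \ref{small}(ii) shows that $M$ is good.

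$S=Co_2$. Here $M=S$. Elements of order $11$ have Brauer character value $1$, so a Sylow $11$-subgroup $R$ has $\dim C_V(R)=3$. Since $|N_M(R)|=110$ and $|O_3(3)|=48$, Corollary \ref{sylow}(ii) gives $c(M)>0$.
\end{proof}

\subsubsection{Embeddings in defining characteristic}

\begin{prop}\label{def}
If $S\in\mathrm{Lie}(3)$, then $M$ is good unless $(S,n)$ is $(PSp_6(3),13)$ or $(F_4(3),25)$.
\end{prop}

\begin{proof}
Let $S$ be defined over $\f_q$, where $q=3^f$. We use standard highest weight theory, as in \cite[Section 2.8]{GLS}. A Sylow $3$-subgroup $U$ of $S$ fixes exactly one point $x$ of $V$, the highest weight line. This point is singular, since otherwise $U$ would fix a second point in $x^\perp$. The $S$-orbit $\OO$ of $x$ consists of the fixed points of the Sylow $3$-subgroups of $S$, so it is an $M$-orbit. Put $k=|\OO|$, and let $e$ be the number of unordered non-perpendicular pairs in $\OO$. As $\OO$ spans $V$, we have $e>0$. By Corollary \ref{small}(ii) we may assume that
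\begin{equation}\label{big}
e\geq3^m .
\end{equation}

\textbf{Case $f\geq2$.} By Steinberg's tensor product theorem, $V$ becomes a tensor product of Frobenius twists of restricted modules after extending scalars. Since $V$ is isomorphic to its own Frobenius twist, these $f$ restricted modules are equal and are realized over $\f_q$. Thus
\[
V\otimes\f_q\cong W\otimes W^{(3)}\otimes\dots\otimes W^{(3^{f-1})}.
\]
The module $W$ is self-dual of odd dimension $d\geq3$, so it is orthogonal. Its highest weight line is singular, and the stabilizer of that line fixes $x$. Hence $k\leq(q^{d-1}-1)/(q-1)$ and $e<k^2/2<q^{2d-4}$. On the other hand,
\[
m=\frac{d^f-1}2\geq\frac{f(d^2-1)}4\geq f(2d-4),
\]
where the last step is $(d-3)(d-5)\geq0$. This contradicts \eqref{big}.

\textbf{Case $f=1$.} Let $\lambda$ be the highest weight, and let $\mathbf G$, $\mathbf P$ and $N$ be as in Section \ref{pre}. Then $\OO$ is the set of rational points of $\mathbf G/\mathbf P$. A point in the Bruhat cell of a Weyl group element $w$ is spanned by a vector of weight $w\lambda$ plus terms of higher weight. Also $x$ is perpendicular to every weight space except the lowest one. So the points of $\OO$ not perpendicular to $x$ are exactly those in the open cell. There are $3^N$ of them, and $U$ permutes them transitively. Thus
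\[
\nu(x)=3^N,\qquad 2e=3^Nk\leq|S|<3^{\dim\mathbf G}.
\]
Now \eqref{big} gives $m<\dim\mathbf G$. By Lemma \ref{lub}, $V$ is in Table \ref{tdef}.

In the first row of that table, $k<6\cdot3^N$ and $m>2N$. In the other rows of the first block, $k<2\cdot3^N$ and $m\geq2N$. Both contradict \eqref{big}. The third block consists of the two exceptions. In the second block $N<m-1$, so $a_\pm(M)>0$ by Lemma \ref{eqs}(a). It remains to show that $c(M)>0$ for this block.

Let $S=P\Omega_d^\epsilon(3)$ and $V=\Lambda^2W$, where $W$ is the natural module. As $n$ is odd, $d\neq8$. So all automorphisms of $S$ come from similarities of $W$, and $M$ permutes the non-singular points $\Lambda^2Y$ with $Y$ an anisotropic $2$-subspace of $W$. The number of these is
\[
\tfrac18\,3^{d-2}(3^{d-1}-1)\quad\text{or}\quad\tfrac18\,3^{d-2}(3^{d/2}-\epsilon)(3^{d/2-1}-\epsilon),
\]
according as $d$ is odd or even. This is less than $3^{2d-4}/2$, and $m\geq2d-4$ because $d\geq7$. So Lemma \ref{eqs}(b) gives $c(M)>0$.

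For $S=L_4^\pm(3)$, $PSp_8(3)$ and $E_6^\pm(3)$ we apply Corollary \ref{sylow}(ii), with $r=5$, $41$ and $41$ respectively. A Sylow $r$-subgroup $R=\la g\ra$ of $M$ has order $r$ and lies in $S$. We check that $g$ is regular. In the two classical groups, its eigenvalues on the natural module are the distinct conjugates $\zeta^{3^i}$ of a primitive $r$th root of unity $\zeta$. In $E_6^\pm(3)$ it lies in a Levi subgroup of type $D_4$, and has eigenvalues $\zeta^{\pm1},\zeta^{\pm3},\zeta^{\pm9},\zeta^{\pm27}$ on the natural module of $D_4$. The roots of $E_6$ then take values $\zeta^a$ on $g$, where $a$ is one of
\[
\pm3^i,\qquad \pm3^i\pm3^j\ (i\neq j),\qquad \tfrac12(\pm1\pm3\pm9\pm27),\qquad 0\leq i,j\leq3 .
\]
None of these is divisible by $41$.

So $g$ lies in a unique maximal torus $\mathbf T$. The non-zero weights of $V$ are roots, each of multiplicity $1$, and there are $12$, $24$ and $72$ of them respectively. Hence $C_V(R)$ is the zero weight space of $\mathbf T$, of dimension $3$, $3$ or $5$. The torus $\mathbf T$ corresponds to a Weyl group element of order $4$, $8$ or $8$, which generates its own centralizer. Since $N_S(R)$ normalizes $\mathbf T$, it acts on $C_V(R)$ through this cyclic $2$-group. Finally $\mathrm{Out}(S)$ is a $2$-group, so $N_M(R)$ also induces a $2$-group on $C_V(R)$. Thus $c(M)>0$.
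\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Theorem \ref{asch}. If $M\in\mathcal C$, the result is Proposition \ref{geom}. If $M\in\mathcal S$ and $n=7$, then $M$ is in Table \ref{tS}. Otherwise Propositions \ref{nondef} and \ref{def} show that $M$ is good or is in Table \ref{tS}, and \eqref{goal} completes the proof.
\end{proof}

\end{document}
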